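\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\rn}{\mathbf{R}^n}
\newcommand{\nn}{\mathbf{N}}
\newcommand{\zz}{\mathbf{Z}}
\newcommand{\n}[2]{\left\| #1 \right\|_{#2}}
\newcommand{\lan}[1]{\left\langle #1\right\rangle}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Weights for the Kato-Ponce Inequality]{A Characterization of the Weights for the Kato-Ponce Inequality}
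\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all weights $w$ on $\rn$ for which the Kato-Ponce inequality $L^q_w\times L^q_w\to L^{q/2}_w$ holds for $D^s$ or $J^s$, when $0<s\le n$ is not an even integer. Nothing is assumed about $w$ beyond a growth bound that keeps the inequality from being vacuous. The inequality holds if and only if $w$ satisfies a tail condition and the Muckenhoupt $A_q$ condition, on all cubes for $D^s$ and on cubes of side at most one for $J^s$. For $D^s$, the bound $s\le n$ is optimal. A local Muckenhoupt condition is also necessary when the two exponents differ. For $s<n$, the characterization extends to arbitrary Banach function spaces, and it extends to $s\ge n$ if the inequality is required uniformly for the operators $(\mu^2-\Delta)^{s/2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Kato-Ponce inequality, or fractional Leibniz rule, controls a fractional derivative of a product by the two terms in which the whole derivative falls on one factor. For $\la\ge0$, let $J^s_\la=(\la^2-\Delta)^{s/2}$, so that $J_0^s=D^s$ and $J_1^s=J^s$. The inequality is the statement that
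\begin{equation}\label{KP}
\n{J_\la^s(fg)}{Z}\le C\left(\n{J_\la^sf}{X_1}\n{g}{X_2}+\n{f}{X_1}\n{J_\la^sg}{X_2}\right)
\end{equation}
for all Schwartz functions $f,g$ such that the four norms on the right are finite.

In the classical case, $X_i=L^{p_i}$ and $Z=L^p$ with $\frac1p=\frac1{p_1}+\frac1{p_2}$. Such estimates originate in the work of Kato and Ponce \cite{KP}, Christ and Weinstein \cite{CW}, and Kenig, Ponce and Vega \cite{KPV} on nonlinear evolution equations. Grafakos and Oh \cite{GO} and Muscalu and Schlag \cite{MS} found the sharp range of $s$, which is $s>\max\{0,n(\frac1p-1)\}$ or $s\in2\nn$. The $L^\infty$ endpoint is due to Bourgain and Li \cite{BL}, and the $L^1$ endpoints to Oh and Wu \cite{OW1}. See \cite{BZ,Li} for further developments.

Let $L^p_w$ denote the space with $\n{f}{L^p_w}^p=\int|f|^pw$. For Muckenhoupt weights, \eqref{KP} was studied by Cruz-Uribe and Naibo \cite{CN} and by Naibo and Thomson \cite{NT}. Endpoint exponents were treated by Douglas and Grafakos \cite{DG}, and the multilinear weights of \cite{LOPTT} by Douglas \cite{D}. Hale and Naibo \cite{HN} obtained Leibniz rules in quasi-Banach function spaces, assuming bounds for the maximal operator.

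For the maximal operator and the Hilbert transform, the Muckenhoupt condition is necessary as well as sufficient \cite{M,HMW}. Oh and Wu \cite{OW2} discovered that the Kato-Ponce inequality behaves differently. It holds for $J^s$ with the weights $\lan{x}^a=(1+|x|^2)^{a/2}$ for every $a\ge0$, and thus far outside the linear and multilinear Muckenhoupt classes. This leaves the question of which weights do support the inequality. The results above give sufficient conditions, and we know of no necessary condition for general weights beyond what follows from testing on a bump function.

The usual proof of necessity is not available here. It tests an operator on $w^{-1/(q-1)}\one_Q$, whereas the right-hand side of \eqref{KP} involves both $f$ and $J^s_\la f$. If $f$ is concentrated where $w$ is small, its derivative is large. If $J^s_\la f$ is concentrated there, then $f$ is spread out and may decay slowly.

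In this article, we answer the question for two factors in the same space and $s\le n$. Call a length $\ell>0$ \emph{admissible} if $\la\ell\le1$. Let $\cq_\ell$ be the grid of cubes $\ell(m+[0,1)^n)$, $m\in\zz^n$. For a cube $Q$ with side $\ell$ and center $x_Q$, write $\lan{F}_Q$ for the average of $F$ over $Q$, and set
\[
k_Q(x)=\Big(1+\frac{|x-x_Q|}{\ell}\Big)^{-n-s}\big(1+\la|x-x_Q|\big)^{\frac{n+s-1}2}e^{-\la|x-x_Q|}.
\]
This is the profile of $\ell^sJ^s_\la$ applied to a positive bump on $Q$. In order that the right-hand side of \eqref{KP} be finite for enough functions, we impose the growth condition
\begin{equation}\label{G}
\n{\lan{x}^{-m}e^{-\la|x|}}{X}<\infty\quad\text{for some }m.
\end{equation}
A \emph{weight} is a locally integrable $w\ge0$ which is not zero almost everywhere. It may vanish on large sets, and no doubling is assumed. Our first main result is the following.

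\begin{thm}\label{main1}
Let $1<q<\infty$, $p=q/2$, $0<s\le n$ and $s\notin2\nn$. Let $w$ be a weight such that $L^q_w$ satisfies \eqref{G}. Then \eqref{KP} holds with $X_1=X_2=L^q_w$ and $Z=L^p_w$ if and only if both of the following hold.
\begin{enumerate}
\item[(i)] $\lan{w}_Q\langle w^{-1/(q-1)}\rangle_Q^{q-1}\le C$ for all cubes $Q$ of admissible side.
\item[(ii)] $\big\|\sum_{Q\in\cq_\ell}c_Qk_Q\big\|_{L^p_w}\le C\big\|\sum_{Q\in\cq_\ell}c_Q\one_Q\big\|_{L^p_w}$ for all admissible $\ell$ and all $c_Q\ge0$.
\end{enumerate}
If $q\le2$, then \textup{(ii)} is equivalent to
\begin{equation}\label{tail}
\int_{\rn}k_Q^p\,w\le C\int_Qw\qquad\text{for all admissible $\ell$ and }Q\in\cq_\ell.
\end{equation}
If $q>2$, $\la=0$ and \textup{(i)} holds, then \textup{(ii)} is equivalent to the existence of $\ve>0$ such that
\begin{equation}\label{index}
\lan{w}_P\Big(2^{-jn}\sum_{Q\in\cq_\ell,\,Q\subset P}\lan{w}_Q^{-1/(p-1)}\Big)^{p-1}\le C2^{jp(s-\ve)}\qquad(\ell>0,\ j\ge0,\ P\in\cq_{2^j\ell}).
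\end{equation}
\end{thm}

For $q=2$, the two conditions merge into
\[
\sup_Q\Big(\frac1{|Q|}\int_{\rn}k_Q\,w\Big)\Big(\frac1{|Q|}\int_Qw^{-1}\Big)<\infty,
\]
where $Q$ ranges over the cubes of admissible side. For $D^s$, condition (i) is the classical $A_q$ condition. Together with \cite{NT}, the theorem shows, for instance, that in odd dimensions the inequality for $D^n$ holds if and only if $w\in A_q$. For $J^s$, condition (i) defines Rychkov's local class $A_q^{\rm loc}$ \cite{R}, which contains all the weights $\lan x^a$. Thus, in this range of $s$, the phenomenon found in \cite{OW2} occurs only at large scales. The same is true when the exponents differ.

\begin{thm}\label{main2}
Let $1\le p_1\le p_2<\infty$, $\frac1p=\frac1{p_1}+\frac1{p_2}$, $0<s\le np_2/p_1$ and $s\notin2\nn$. Let $w$ be a weight such that $L^{p_1}_w$ satisfies \eqref{G}. If \eqref{KP} holds with $X_i=L^{p_i}_w$ and $Z=L^p_w$, then $w$ satisfies \eqref{tail} and the $A_{p_2}$ condition on all cubes of admissible side.
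\end{thm}

Theorem~\ref{main1} reflects a principle that is not specific to Lebesgue spaces. By a \emph{function space} $X$, we mean a homogeneous, subadditive functional $\n{\cdot}{X}$ on Borel functions, with values in $[0,\infty]$ and not identically zero, such that:
\begin{itemize}
\item $\n{f}{X}\le\n{g}{X}$ if $|f|\le|g|$;
\item $\n{f}{X}\le\liminf\n{f_j}{X}$ if $f_j\to f$ pointwise (the Fatou property);
\item $\n{\one_B}{X}<\infty$ for every ball $B$.
\end{itemize}
This covers the normed weighted Lebesgue, Lorentz, Orlicz, Morrey, mixed norm and variable exponent spaces, including their $L^1$ and $L^\infty$ endpoints. A \emph{target} for $(X_1,X_2)$ is a functional $\n{\cdot}{Z}$ satisfying $\n{fg}{Z}\le\n{f}{X_1}\n{g}{X_2}$ and the same axioms, except that only $\n{\cdot}{Z}^\varrho$ need be subadditive, for some $\varrho\in(0,1]$. When $X_1=X_2=X$ and no target is specified, we use $\n{h}{Z}=\||h|^{1/2}\|_X^2$, for which $\varrho=\frac12$.

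\begin{thm}\label{main3}
Let $s>0$, $s\notin2\nn$, and let $X$ be a function space satisfying \eqref{G}. Consider the condition that, for all admissible $\ell$ and all continuous $F\ge0$,
\begin{equation}\label{star}
\Big\|\Big(\sum_{Q\in\cq_\ell}\lan{F}_Q^2\,k_Q\Big)^{1/2}\Big\|_X\le C\n{F}{X}.
\end{equation}
\begin{enumerate}
\item[(a)] If $s<n$, then \eqref{KP} holds with $X_1=X_2=X$ if and only if \eqref{star} holds.
\item[(b)] For every such $s$, the inequality \eqref{KP} with $X_1=X_2=X$ holds for all the operators $J_\mu^s$, $\mu\ge\la$, with a constant independent of $\mu$, if and only if \eqref{star} holds.
\end{enumerate}
\end{thm}

The operator in \eqref{star} is positive and involves a single scale. It resembles one term of the Littlewood-Paley $g^*$ function. In particular, no bound for the maximal operator is required.

Sufficiency will follow from a result for two different spaces. Let $\cm_tF(x)$ be the average of $|F|$ over the ball $B(x,t)$. We use the averaging condition that, for some $c_0\in(0,1)$,
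\begin{equation}\label{A}
\n{\cm_tF}{X}\le Ce^{c_0\la t}\n{F}{X}\qquad\text{for all $t>0$ and all continuous }F.
\end{equation}

\begin{thm}\label{main4}
Let $X_1,X_2$ be function spaces satisfying \eqref{A}, and let $Z$ be a target. If $s\in2\nn$, then \eqref{KP} holds. For any other $s>0$, it holds if and only if, for all admissible $\ell$ and all $a_Q,b_Q\ge0$,
\begin{equation}\label{T}
\Big\|\sum_{Q\in\cq_\ell}a_Qb_Qk_Q\Big\|_Z\le C\Big\|\sum_{Q\in\cq_\ell}a_Q\one_Q\Big\|_{X_1}\Big\|\sum_{Q\in\cq_\ell}b_Q\one_Q\Big\|_{X_2}.
\end{equation}
\end{thm}

As an example, let $\la=1$, $1\le p_i\le\infty$, $\n{f}{X_i}=\n{v_if}{L^{p_i}}$ and $\n{h}{Z}=\n{v_1v_2h}{L^p}$. Estimating translations shows that \eqref{A} and \eqref{T} hold for $s>\max\{0,n(\frac1p-1)\}$ if $v_i=\lan{x}^{a_i}$, which recovers the inequality in \cite[Theorem 1.1]{OW2}. They also hold if $v_i=e^{a_i|x|}$ with $|a_1|,|a_2|,|a_1+a_2|<1$.

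We do not characterize \eqref{KP} for a single operator when $s>n$, nor for two different spaces in the absence of \eqref{A}. The next result shows that the answer changes in both situations.

\begin{prop}\label{sharp}
Let $\la=0$.
\begin{enumerate}
\item[(a)] If $n<a<\min\{s,n+2\}$, then \eqref{KP} holds with $X_1=X_2=L^2_{|x|^a}$, although $|x|^a\notin A_2$.
\item[(b)] If $0<a<\min\{s,1\}$, then \eqref{KP} holds with $X_1=Z=L^1_{|x|^a}$ and $X_2=L^\infty$, although $|x|^a\notin A_1$.
\end{enumerate}
\end{prop}

The main new point is the necessity of the averaging condition. Testing on bumps, as in the counterexamples of \cite{GO,MS,OW2}, gives the tail condition. We then use a dichotomy for the mass of a function $F\ge0$ in a cube. If the mass is concentrated in a few small subcubes, the tail condition shows that passing to the smaller scale gains a small factor; this is where $s\le n$ is used. Otherwise there is room to change the signs of $F$ so that many moments vanish. The potential $f$ of the resulting function decays rapidly, while $f^2\ge0$ has no cancellation, so the tail of $J_\la^s(f^2)$ detects the mass of $F$.

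The proof of sufficiency is based on the commutator method of Bourgain and Li \cite{BL}, as used in \cite{OW1,OW2}, with compactly supported kernels as in \cite{R}. Proposition~\ref{sharp} uses the idea, found in \cite{Ad,SW}, that vanishing moments enlarge the range of power weights.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:suff} proves Theorem~\ref{main4} and the sufficiency part of Theorem~\ref{main3}, and Section~\ref{sec:nec} proves the necessity part. Section~\ref{sec:weights} contains the proofs of Theorems~\ref{main2} and \ref{main1} and of Proposition~\ref{sharp}.

\section{Preliminary Notations}\label{sec:prelim}

From now on, $J=J^s_\la$ and $J^{-1}=J_\la^{-s}$. The constants implicit in $\lesssim$ and $\sim$ may depend on $n$, $s$, the exponents, the order of a derivative, and the constants in the hypotheses. They do not depend on $\la$ or $\ell$. Further dependence is shown by subscripts. We fix
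\[
\si=\min\{s,\tfrac12\},\qquad\text{an integer }d>n+s,\qquad\text{an integer }L\ge3(n+s).
\]
A function is \emph{regular} if it is smooth and integrable, together with all of its derivatives. We write $W_t(z)=(4\pi t)^{-n/2}e^{-|z|^2/4t}$, and fix $\theta\in C_c^\infty(B(0,\frac14))$ with $0\le\theta\le1$ and $\theta=1$ on $B(0,\frac18)$.

An \emph{$\ell$-step function} is a function $a=\sum_{Q\in\cq_\ell}a_Q\one_Q$ with $a_Q\ge0$. Set
\[
E_\ell F=\sum_{Q\in\cq_\ell}\lan{F}_Q\one_Q,\qquad a^{[t]}(x)=\sup_{|y-x|\le t}a(y),\qquad
\cn_\ell h(x)=\max_{|\beta|\le d}\,\sup_{|y-x|\le\ell/4}\ell^{|\beta|}|\p^\beta h(y)|.
\]
Let $\cn_\ell^*h$ be the $\ell$-step function whose value on $Q$ is $\max_{|\beta|\le d+2}\sup_{3Q}\ell^{|\beta|}|\p^\beta h|$. For $F\ge0$,
\begin{equation}\label{ME}
\cm_tF\lesssim(E_\ell F)^{[t]}\qquad(t\ge\ell).
\end{equation}

For admissible $\ell$, define $\ka_\ell$ by $k_Q(x)=\ell^n\ka_\ell(x-x_Q)$. Then $\int\ka_\ell\sim1$, and $\ka_\ell(z+y)\sim\ka_\ell(z)$ for $|y|\lesssim\ell$. More generally,
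\begin{equation}\label{shift}
\ka_\ell(z)\lesssim R^{n+s}\ka_\ell(z+y)\qquad\text{if }R\ge1,\ |y|\le R\ell,\ R\la\ell\le1.
\end{equation}
For an $\ell$-step function $a$, we have
\begin{gather}
a\lesssim\sum_Qa_Qk_Q\sim\ka_\ell*a\lesssim(\ka_\ell*a^2)^{1/2},\label{CS}\\
a^{[t]}\lesssim(1+t/\ell)^{\frac{n+s}2}e^{\la t/2}(\ka_\ell*a^2)^{1/2}.\label{locsup}
\end{gather}
The last inequality in \eqref{CS} is the Cauchy-Schwarz inequality, and \eqref{locsup} follows by keeping one term of $\sum a_Q^2k_Q$.

\section{Sufficiency of the Averaging and Tail Conditions}\label{sec:suff}

\subsection{Lemmas}

We begin with pointwise descriptions of $J$ and $J^{-1}$. Let $\gamma_s=1/\Gamma(-s/2)$, which vanishes exactly when $s\in2\nn$.

\begin{lem}\label{le:J}
For admissible $\ell$, there is a smooth function $\Omega_\ell$ such that
\[
0\le\Omega_\ell\lesssim\ka_\ell,\qquad\Omega_\ell(z)\sim\ka_\ell(z)\ \text{ for }|z|\ge\ell/4,\qquad|\nabla\Omega_\ell(z)|\lesssim\Big(\frac1{\ell+|z|}+\la\Big)\ka_\ell(z),
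\]
and such that every regular $h$ satisfies
\begin{equation}\label{rep}
|\ell^sJh-\gamma_s\,\Omega_\ell*h|\lesssim\cn_\ell h.
\end{equation}
Consequently,
\begin{align}
\ell^s|Jh|&\lesssim\ka_\ell*|h|+\cn_\ell h,\label{UB}\\
\ka_\ell*h&\lesssim\ell^s|Jh|+\cn_\ell h\qquad\text{if $h\ge0$ and }s\notin2\nn.\label{LB}
\end{align}
\end{lem}

\begin{proof}
Let $K_s(z)=\int_0^\infty t^{-s/2-1}e^{-\la^2t}W_t(z)\,dt$. If $h$ vanishes near $x$, then $Jh(x)=\gamma_sK_s*h(x)$. For even $s$, both sides are zero. For other $s$, substitute $\la^2-\Delta$ for $y$ in
\[
y^{s/2}=\gamma_s\int_0^\infty\Big(e^{-ty}-\sum_{0\le j<s/2}\frac{(-ty)^j}{j!}\Big)t^{-s/2-1}dt,
\]
and observe that the polynomial terms are local operators.

Let $\nu=\frac{n+s}2$. For $\la=0$, the kernel $K_s$ is a multiple of $|z|^{-n-s}$. For $\la>0$, it is a multiple of $|z|^{-n-s}(\la|z|)^\nu\mathrm K_\nu(\la|z|)$, where $\mathrm K_\nu$ is the modified Bessel function. Since $t^\nu\mathrm K_\nu(t)\sim(1+t)^{\nu-1/2}e^{-t}$,
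\[
K_s(z)\sim|z|^{-n-s}(1+\la|z|)^{\frac{n+s-1}2}e^{-\la|z|}.
\]
Also $\nabla K_s(z)=-\frac z2K_{s+2}(z)$. Hence $\Omega_\ell(z)=\ell^s(1-\theta(z/\ell))K_s(z)$ has the stated bounds.

Given $x$, let $h_1(y)=\theta(\frac{x-y}\ell)h(y)$. Then $\ell^sJ(h-h_1)(x)=\gamma_s\Omega_\ell*h(x)$. Moreover, $|\widehat{h_1}(\xi)|\lesssim\ell^n(1+\ell|\xi|)^{-d}\cn_\ell h(x)$, so that $\ell^s|Jh_1(x)|\lesssim\cn_\ell h(x)$. This proves \eqref{rep}, and the other two estimates follow from it.
\end{proof}

\begin{lem}\label{le:inv}
Let $\ell$ be admissible and $0<c<1$. Let $\Theta\in C_c^\infty(B(x_0,2n\ell))$ have vanishing moments of order less than $L$, and let $u=J^{-1}\Theta$. Then
\begin{align}
\ell^{|\beta|}|\p^\beta u(x)|&\lesssim_c\ell^{s-n}\n{\Theta}{L^1}\Big(\frac{|x-x_0|}\ell\Big)^{s-n-L}e^{-c\la|x-x_0|}&&\text{if }|x-x_0|\ge4n\ell,\label{far}\\
|u(x)|&\lesssim\ell^s\sum_{j\ge0}2^{-j\si}\cm_{6n2^{-j}\ell}\,\Theta(x)&&\text{if }|x-x_0|\le4n\ell.\label{near}
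\end{align}
\end{lem}

\begin{proof}
By scaling, take $\ell=1$ and $x_0=0$, so that $\la\le1$. We have
\begin{equation}\label{sub}
u=\frac1{\Gamma(s/2)}\int_0^\infty t^{s/2-1}e^{-\la^2t}\,W_t*\Theta\,dt.
\end{equation}
Let $\delta=\max\{|x|-2n,0\}$ and $\ve=(1-c^2)/2$. Taylor's formula and the moment condition give
\[
|\p^\beta W_t*\Theta(x)|\lesssim_c\n{\Theta}{L^1}\,t^{-\frac{n+L+|\beta|}2}e^{-(c^2+\ve)\delta^2/4t}.
\]
Since $\la^2t+c^2\delta^2/4t\ge c\la\delta$, integration in $t$ yields \eqref{far}.

Now let $|x|\le4n$. The range $t\ge1$ in \eqref{sub} contributes $O(\n{\Theta}{L^1})$. For the range $t\le1$, we use
\[
\int_0^1t^{s/2-1}W_t(z)\,dt\le\int_0^\infty t^{\si/2-1}W_t(z)\,dt=C|z|^{\si-n}.
\]
Thus $|u(x)|\lesssim\int_{|x-y|<6n}|x-y|^{\si-n}|\Theta(y)|\,dy$, which implies \eqref{near}.
\end{proof}

We also need the standard properties of the kernel $G$ of $J_1^{-s}$, which can be read off from \eqref{sub}. It is positive and radially decreasing, and
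\begin{equation}\label{bessel}
G(z)\lesssim|z|^{\si-n},\qquad|\p^\beta G(z)|\lesssim_ce^{-c|z|}\quad(|z|\ge1,\ c<1).
\end{equation}

Fix $\varphi\in C_c^\infty(B(0,\frac12))$ with integral one and vanishing moments of orders $1,\dots,L$. Let $\varphi_t=t^{-n}\varphi(\cdot/t)$, and define the vector field
\[
\Psi(x)=\int_1^2x\,\varphi_t(x)\frac{dt}t,\qquad\Psi_\ell=\ell^{-n}\Psi(\cdot/\ell).
\]
The moments of $\Psi$ of order less than $L$ vanish. Since $t\,\p_t\varphi_t=-\dv(x\varphi_t)$,
\begin{equation}\label{div}
\varphi_\ell-\varphi_{2\ell}=\ell\dv\Psi_\ell.
\end{equation}
The proof of \eqref{KP} uses only the following three properties of $X_1$ and $X_2$. Here $\ell$ is admissible, $a$ is an $\ell$-step function, and $f$ is a Schwartz function:
\begin{gather}
\n{\ka_\ell*a}{X}\lesssim\n{a}{X},\label{H1}\\
\n{\cn^*_\ell(\Psi_\ell*f)}{X}\lesssim\ell^s\n{Jf}{X},\qquad\n{\cn_\ell^*(\varphi_\ell*f)}{X}\lesssim\n{f}{X}+\ell^s\n{Jf}{X},\label{H2}\\
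\la^s\n{f}{X}\lesssim\n{Jf}{X}.\label{H3}
\end{gather}

\begin{lem}\label{le:H}
The averaging condition \eqref{A} implies \eqref{H1}--\eqref{H3}.
\end{lem}

\begin{proof}
Fix $c\in(c_0,1)$, and let
\[
\rho_\ell(z)=\ell^{-n}\min\{|z/\ell|^{\si-n},|z/\ell|^{-\si-n}\}e^{-c\la|z|}.
\]
With $t_i=\ell(c/c_0)^i$, splitting into annuli gives
\[
\rho_\ell*|F|\lesssim\sum_{i\in\zz}(c/c_0)^{-|i|\si}e^{-c_0\la t_i}\cm_{t_i}F.
\]
Hence $\n{\rho_\ell*|F|}{X}\lesssim\n{F}{X}$ for continuous $F$.

Given $a$, replace each $\one_Q$ by a continuous bump below it. This produces a continuous $F$ with $0\le F\le a$ and $\ka_\ell*a\sim\ka_\ell*F\lesssim\rho_\ell*F$, which proves \eqref{H1}.

Next, $\Psi_\ell*f=(J^{-1}\Psi_\ell)*Jf$. Applying Lemma~\ref{le:inv} to $\Psi_\ell$ and its derivatives, we obtain $\cn_\ell^*(\Psi_\ell*f)\lesssim\ell^s\rho_\ell*|Jf|$. Clearly $\cn_\ell^*(\varphi_\ell*f)\lesssim\rho_\ell*|f|$. This proves \eqref{H2}. Finally, for $\la>0$, \eqref{bessel} gives $\la^s|f|\lesssim\rho_{1/\la}*|Jf|$, and \eqref{H3} follows.
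\end{proof}

\subsection{Proof of the Kato-Ponce Inequality in Function Spaces}

\begin{prop}\label{core}
Let $X_1,X_2$ satisfy \eqref{H1}--\eqref{H3}, and let $Z$ be a target. If \eqref{T} holds or $s\in2\nn$, then \eqref{KP} holds.
\end{prop}

\begin{proof}
By \eqref{H1}, if $\one_Q$ had norm zero for a grid cube of admissible side, then so would $k_Q$, and the norm would vanish identically. Hence nonzero continuous functions have positive norm. We may therefore assume that the four norms on the right of \eqref{KP} are positive and finite. By \eqref{H3}, we can choose an admissible $\ell$ with
\[
\ell^s\sim\min\Big\{\frac{\n{f}{X_1}}{\n{Jf}{X_1}},\frac{\n{g}{X_2}}{\n{Jg}{X_2}}\Big\}.
\]
Let $\cR(f,g)=J(fg)-fJg-gJf$. It suffices to prove
\begin{equation}\label{goal}
\n{\cR(f,g)}{Z}\lesssim\ell^{-s}\n{f}{X_1}\n{g}{X_2}.
\end{equation}

Put $\ell_j=2^{-j}\ell$. By \eqref{div}, $f=\sum_{j\ge0}f_j$ in the Schwartz topology, where $f_0=\varphi_\ell*f$ and $f_j=\ell_j\dv(\Psi_{\ell_j}*f)$ for $j\ge1$. Let $U_0=\cn^*_\ell f_0$ and $U_j=\cn^*_{\ell_j}(\Psi_{\ell_j}*f)$ for $j\ge1$. Define $g_i$ and $V_i$ from $g$ in the same way. By \eqref{H2},
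\begin{equation}\label{UV}
\n{U_j}{X_1}\lesssim2^{-js}\n{f}{X_1},\qquad\n{V_i}{X_2}\lesssim2^{-is}\n{g}{X_2}.
\end{equation}
We claim that, for $j\ge i\ge0$,
\begin{equation}\label{piece}
|\cR(f_j,g_i)|\lesssim2^{i-j}\ell_j^{-s}\Big(\ka_{\ell_j}*(U_jV_i)+V_i\,(\ka_{\ell_j}*U_j)\Big)+\ell_i^{-s}U_j\,(\ka_{\ell_i}*V_i).
\end{equation}
For $i=j=0$, this follows from \eqref{UB} and \eqref{CS}. For $j\ge1$, the same estimates bound $f_jJg_i$ by the last term, and it remains to treat a commutator.

Fix $x$, and put $u=\Psi_{\ell_j}*f$, $v=g_i$ and $h=(v-v(x))u$. Then
\[
J(f_jv)(x)-v(x)Jf_j(x)=\ell_jJ(\dv h)(x)-\ell_jJ(u\cdot\nabla v)(x).
\]
By \eqref{UB} at scale $\ell_j$, the second term is at most a constant times $2^{i-j}\ell_j^{-s}\ka_{\ell_j}*(U_jV_i)(x)$.

For the first term, we use \eqref{rep}. On $B(x,\ell_j/4)$, we have $\ell_j^{|\beta|}|\p^\beta(v-v(x))|\lesssim2^{i-j}V_i(x)$ for $|\beta|\le d+1$. Hence $\ell_j\cn_{\ell_j}(\dv h)(x)\lesssim2^{i-j}U_j(x)V_i(x)$. After integration by parts, the nonlocal part satisfies
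\[
|\Omega_{\ell_j}*\dv h(x)|\lesssim\int\ka_{\ell_j}(x-y)\Big(\frac1{\ell_j+|x-y|}+\la\Big)|v(y)-v(x)|\,U_j(y)\,dy.
\]
Here
\[
\Big(\frac1{\ell_j+|x-y|}+\la\Big)|v(y)-v(x)|\lesssim\ell_i^{-1}\big(V_i(x)+V_i(y)\big).
\]
This follows from the mean value theorem if $|x-y|\le\ell_i$, and from the triangle inequality otherwise, since $\la\le1/\ell_i$. Thus \eqref{piece} is proved.

Since $V_i$ is also an $\ell_j$-step function, \eqref{T}, \eqref{H1} and \eqref{UV} give
\[
\n{\cR(f_j,g_i)}{Z}\lesssim\big(2^{i-j}+2^{(i-j)s}\big)2^{-is}\,\ell^{-s}\n{f}{X_1}\n{g}{X_2}.
\]
If $s\in2\nn$, then $\gamma_s=0$, so the convolutions can be omitted from \eqref{piece}, and \eqref{T} is not needed. The case $i>j$ is symmetric. The series $\sum_{i,j}\cR(f_j,g_i)$ converges pointwise to $\cR(f,g)$. Summing $\varrho$-th powers and using the Fatou property, we obtain \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
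Sufficiency follows from Lemma~\ref{le:H} and Proposition~\ref{core}. Conversely, assume \eqref{KP} with $s\notin2\nn$. Let $\phi$ be a nonzero real function in $C_c^\infty((-\frac16,\frac16)^n)$, and let $\phi_Q=\phi((\cdot-x_Q)/\ell)$. For compactly supported $\ell$-step functions $a$ and $b$, take $f=\sum a_Q\phi_Q$ and $g=\sum b_Q\phi_Q$. Then $fg\ge0$ and $\cn_\ell(fg)\lesssim ab$. By \eqref{UB} and \eqref{LB},
\[
\ell^s|Jf|\lesssim\ka_\ell*a,\qquad\ell^s|Jg|\lesssim\ka_\ell*b,\qquad\ka_\ell*(ab)\lesssim\ell^s|J(fg)|+ab.
\]
Now \eqref{KP} and \eqref{H1} give \eqref{T}. The Fatou property removes the restriction on the supports.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main3}]
Assume \eqref{star}. Applying \eqref{ME} and \eqref{locsup} with $\ell=\min\{t,1/\la\}$ gives \eqref{A} with $c_0=\frac34$. Applying \eqref{star} to a sum of continuous bumps below a step function $a$ gives
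\begin{equation}\label{T2}
\big\|(\ka_\ell*a^2)^{1/2}\big\|_X\lesssim\n{a}{X}\qquad\text{for admissible $\ell$ and $\ell$-step functions }a.
\end{equation}
By the Cauchy-Schwarz inequality, \eqref{T} follows, and Theorem~\ref{main4} yields \eqref{KP}. Increasing $\la$ reduces the set of admissible scales and, up to a fixed constant, decreases $k_Q$. Hence \eqref{star}, and with it \eqref{KP}, holds uniformly for all $\mu\ge\la$.
\end{proof}

\section{Necessity of the Averaging and Tail Conditions}\label{sec:nec}

Throughout this section, $s\notin2\nn$. We will apply \eqref{KP} only with $f=g$.

\subsection{Lemmas}

\begin{lem}\label{le:tail}
If $X$ satisfies \eqref{G} and \eqref{KP} holds with $X_1=X_2=X$, then \eqref{T2} holds. In particular, for admissible $\ell$ and $\ell$-step functions $a$,
\begin{equation}\label{Tr}
\big\|a^{[t]}\big\|_X\lesssim(1+t/\ell)^{\frac{n+s}2}e^{\la t/2}\n{a}{X}.
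\end{equation}
\end{lem}

\begin{proof}
We may assume that $a$ has compact support and that $m$ in \eqref{G} is a positive integer. With $\phi$ as in the proof of Theorem~\ref{main4}, now put
\begin{equation}\label{phi}
\phi_Q=\ell^{2m}(\la^2-\Delta)^m\big[\phi((\cdot-x_Q)/\ell)\big],\qquad f=\sum_Qa_Q\phi_Q.
\end{equation}
By Plancherel's theorem, $\int\phi_Q^2\sim\ell^n$. Also $\cn_\ell f\lesssim a$. Hence \eqref{UB}, \eqref{LB} and \eqref{CS} give
\[
\ell^s|Jf|\lesssim(\ka_\ell*a^2)^{1/2},\qquad\ka_\ell*a^2\lesssim\ell^s|J(f^2)|+a^2.
\]
Applying \eqref{UB} with $s+2m$ in place of $s$ shows that $Jf=O(\lan x^{-m}e^{-\la|x|})$. Thus $\n{Jf}{X}<\infty$, and \eqref{KP} shows that $Y=\|(\ka_\ell*a^2)^{1/2}\|_X$ is finite. It also gives $Y^2\lesssim Y\n{a}{X}+\n{a}{X}^2$, which proves \eqref{T2}. Finally, \eqref{Tr} follows from \eqref{locsup}.
\end{proof}

The potentials in Lemma~\ref{le:inv} are Schwartz functions when $\la>0$. When $\la=0$, we need an approximation argument.

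\begin{lem}\label{le:approx}
Let $\la=0$. Suppose that \eqref{KP} holds and that $\lan x^{-n-s}$ has finite norm in $X_1$ and $X_2$. Then \eqref{KP} also holds for $f=g$ smooth with $\p^\beta f=O(\lan x^{-n-s-1})$ for all $\beta$.
\end{lem}

\begin{proof}
Let $f_t=\theta(\cdot/t)f$ for $t\ge1$. Each derivative of $f-f_t$ is $O(t^{-1}\lan x^{-n-s})$. By \eqref{UB} with $\ell=1$, the same bound holds for $J(f-f_t)$. Hence $\n{Jf_t}{X_i}\le\n{Jf}{X_i}+O(1/t)$. Also $|f_t|\le|f|$, and $J(f_t^2)\to J(f^2)$ pointwise. The Fatou property completes the proof.
\end{proof}

The next lemma contains the dichotomy described in the introduction. Let $K=3^n(D_L+1)$, where $D_L$ is the dimension of the space of polynomials of degree less than $L$. Note that $K$ depends only on $n$ and $s$.

\begin{lem}\label{le:main}
Let $M$ and $R$ be integers with $M^n\ge K$ and $R\ge10n$, and let $R\la\ell\le1$. Let $Q\in\cq_\ell$, and let $F\ge0$ be smooth. Denote by $b_Q$ the $K$-th largest of the averages $\lan F_{Q'}$ over the cubes $Q'\in\cq_{\ell/M}$ contained in $Q$. Then $b_Q\le M^n\lan F_Q$, and
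\begin{equation}\label{dich}
\lan F_Q\le KM^{-n}\max_{Q'\subset Q}\lan F_{Q'}+b_Q.
\end{equation}
Moreover, there is a real $\Theta_Q\in C_c^\infty(3Q)$ with vanishing moments of order less than $L$, with $|\Theta_Q|\le F$ and $\n{\Theta_Q}{L^1}\lesssim\ell^nb_Q$, which has the following property. If $f$ is real and regular, and $Jf=\Theta_Q$ on $3Q$, then
\begin{equation}\label{detect}
b_Q^2\lesssim_MR^{n+s}\Big(\ell^{-s}|J(f^2)|+(\ell^{-s}\cn_\ell f)^2\Big)\qquad\text{on }Q+R\ell e_1.
\end{equation}
\end{lem}

\begin{proof}
The first assertion is clear, and \eqref{dich} holds because fewer than $K$ of the averages exceed $b_Q$. If $b_Q=0$, take $\Theta_Q=0$.

Otherwise, at least $K$ subcubes have average at least $b_Q$. Among them are $D_L+1$ cubes $Q_i'$ whose indices in the grid are congruent modulo $3$, so that the cubes $3Q_i'$ are disjoint. Choose $\chi_i\in C_c^\infty(2Q_i')$ with $0\le\chi_i\le1$ and $\chi_i=1$ on $Q_i'$. Let
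\[
F_i=b_Q(\ell/M)^n\frac{F\chi_i}{\int F\chi_i}.
\]
Then $0\le F_i\le F\chi_i$ and $\int F_i=b_Q(\ell/M)^n$. The moment conditions are $D_L$ linear equations. Hence there are real numbers $c_i$ with $\max|c_i|=1$ such that $\Theta_Q=\sum c_iF_i$ satisfies them. The stated bounds for $\Theta_Q$ are immediate.

Choose $i$ with $|c_i|=1$. Let $\zeta\in C_c^\infty(3Q_i')$ equal $1$ on $2Q'_i$, with $|\p^\beta\zeta|\lesssim(M/\ell)^{|\beta|}$. For $x\in Q$, \eqref{UB} gives $\ell^s|J\zeta(y)|\lesssim_M\ell^n\ka_\ell(x-y)$. Therefore
\[
b_Q(\ell/M)^n=\Big|\int\zeta\,Jf\Big|=\Big|\int f\,J\zeta\Big|\lesssim_M\ell^{n-s}\,\ka_\ell*|f|(x).
\]
By the Cauchy-Schwarz inequality and \eqref{shift},
\[
b_Q^2\lesssim_M\ell^{-2s}R^{n+s}\,(\ka_\ell*f^2)(x+R\ell e_1).
\]
Applying \eqref{LB} to $h=f^2$ gives \eqref{detect}.
\end{proof}

\subsection{Proof of Necessity in Theorem~\ref{main3}(a)}

Write $\|\cdot\|=\n{\cdot}{X}$. By Lemma~\ref{le:tail}, it suffices to show that $\|E_\ell F\|\lesssim\|F\|$ for admissible $\ell$ and continuous $F\ge0$. We make two reductions.

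First, we may take $F\in C_c^\infty$, since $F$ is a locally uniform limit of such functions lying between $0$ and $F$. Second, we may assume $R\la\ell\le1$ for a fixed integer $R\ge10n$, because $E_\ell F\le(E_{\ell/R}F)^{[\sqrt n\ell]}$ and \eqref{Tr} applies. Fix a finite $\ell_0$ with $R\la\ell_0\le1$, and let
\[
N=\sup_{0<\ell\le\ell_0}\|E_\ell F\|.
\]
This is finite, as the functions $E_\ell F$ are uniformly bounded and supported in a fixed ball. We will show that $N\lesssim\|F\|$, independently of $\ell_0$. Let $\ell\le\ell_0$.

\medskip
\noindent\textbf{Estimate for the concentrated part:}\\
On $Q$, the maximum in \eqref{dich} is at most $(E_{\ell/M}F)^{[\sqrt n\ell]}$. Thus \eqref{Tr} gives
\[
\|E_\ell F\|\le CKM^{-n}M^{\frac{n+s}2}N+\Big\|\sum_Qb_Q\one_Q\Big\|.
\]
Since $s<n$, we can fix $M$, independently of $R$, so that the first term is at most $N/2$.

\medskip
\noindent\textbf{Estimate for the remaining part:}\\
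Split $\cq_\ell$ into $(2R)^n$ classes, each formed by the translates of one cube by $2R\ell\zz^n$. For one class $\mathcal C$, put
\[
b=\sum_{Q\in\mathcal C}b_Q\one_Q,\qquad f=\sum_{Q\in\mathcal C}J^{-1}\Theta_Q.
\]
These sums are finite, and $\|b\|\le M^nN$. The cubes $3Q$ are disjoint, so $|Jf|=\sum|\Theta_Q|\le F$ and $Jf=\Theta_Q$ on $3Q$. Lemma~\ref{le:inv} with $c=\frac12$ gives
\[
\ell^{-s}|f(x)|\lesssim\sum_{j\ge0}2^{-j\si}\cm_{6n2^{-j}\ell}F(x)+\sum_{m\in\zz^n}\lan m^{s-n-L}e^{-\la\ell|m|/2}\,b(x-\ell m).
\]
By \eqref{ME} and \eqref{Tr}, it follows that $\|f\|\lesssim_M\ell^sN$. We may apply \eqref{KP} to $f$. Indeed, when $\la=0$, Lemma~\ref{le:approx} is applicable by \eqref{far} and \eqref{T2}. Hence
\begin{equation}\label{useKP}
\ell^{-s}\n{J(f^2)}{Z}\lesssim_MN\|F\|.
\end{equation}

Let $S$ be the union of the cubes $Q+R\ell e_1$, $Q\in\mathcal C$. For $x\in S$, the function $b(x-\ell m)$ vanishes unless $|m|\ge R$. By \eqref{far},
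\[
\ell^{-s}\cn_\ell f(x)\lesssim\sum_{|m|\ge R}|m|^{s-n-L}e^{-\la\ell|m|/2}\,b(x-\ell m)\qquad(x\in S).
\]
Using \eqref{Tr} and $L\ge3(n+s)$, we get
\begin{equation}\label{small}
\ell^{-s}\|\one_S\,\cn_\ell f\|\lesssim R^{s-L+\frac{n+s}2}\|b\|\le R^{-\frac32(n+s)}\|b\|.
\end{equation}
Now let $b'=b(\cdot-R\ell e_1)$, which is supported in $S$. By \eqref{Tr}, $\|b\|^2\lesssim R^{n+s}\|b'\|^2$. Estimating $b'$ by \eqref{detect}, \eqref{useKP} and \eqref{small}, we arrive at
\[
\|b\|^2\le C_MR^{2(n+s)}N\|F\|+C_MR^{-(n+s)}\|b\|^2.
\]
Fix $R$ so large that the last term can be absorbed. Then $\|b\|^2\lesssim N\|F\|$.

Adding over the classes and taking the supremum in $\ell$, we conclude that
\[
N\le\tfrac12N+C\big(N\|F\|\big)^{1/2}.
\]
Since $N$ is finite, $N\lesssim\|F\|$. This completes the proof of Theorem~\ref{main3}(a).

\subsection{Proof of Necessity in Theorem~\ref{main3}(b)}

Lemma~\ref{le:tail} again gives \eqref{T2} and \eqref{Tr}. We keep $F$, $\ell_0$, $N$, $\mathcal C$ and $S$ as above. This time no dichotomy is needed, because we can use the operator $J^s_\mu$ with $\mu=1/\ell\ge\la$, whose inverse has an exponentially decaying kernel at scale $\ell$.

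For $Q\in\mathcal C$, choose $\chi_Q\in C_c^\infty(2Q)$ with $0\le\chi_Q\le1$ and $\chi_Q=1$ on $Q$. Put
\[
b=\sum_{Q\in\mathcal C}\Big(\ell^{-n}\int F\chi_Q\Big)\one_Q,\qquad f=J_\mu^{-s}\Big(\sum_{Q\in\mathcal C}F\chi_Q\Big).
\]
Then $b\ge\lan F_Q$ on each $Q\in\mathcal C$, and $\|b\|\lesssim N$ by \eqref{Tr}. The function $f$ is Schwartz and $|J^s_\mu f|\le F$. The kernel of $J_\mu^{-s}$ is $\ell^{s-n}G(\cdot/\ell)$, so $f\gtrsim\ell^sb$ by positivity.

We use \eqref{bessel} with $c=\frac34$ in place of Lemma~\ref{le:inv}. Since $\la\ell\le\frac1{10}$, the arguments for \eqref{useKP} and \eqref{small} give
\[
\ell^{-s}\n{J_\mu^s(f^2)}{Z}\lesssim N\|F\|,\qquad
\ell^{-s}\|\one_S\,\cn_\ell f\|\lesssim\sum_{|m|\ge R}e^{-\frac34|m|}|m|^{\frac{n+s}2}e^{\frac1{20}|m|}\|b\|\lesssim e^{-\frac23R}\|b\|.
\]
Apply \eqref{LB} to $f^2$, with $\mu$ in place of $\la$. As $f^2\gtrsim\ell^{2s}b^2$, we obtain
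\[
R^{-n-s}e^{-R}\,b(x-R\ell e_1)^2\lesssim\ell^{-s}|J_\mu^s(f^2)(x)|+\big(\ell^{-s}\cn_\ell f(x)\big)^2\qquad(x\in S).
\]
Together with \eqref{Tr}, this yields
\[
\|b\|^2\lesssim R^{2(n+s)}e^R\Big(N\|F\|+e^{-\frac43R}\|b\|^2\Big).
\]
For large $R$, the last term is absorbed. Adding over the classes gives $N^2\lesssim N\|F\|$. This completes the proof of Theorem~\ref{main3}.

\section{Weighted Lebesgue Spaces}\label{sec:weights}

We write $w(Q)=\int_Qw$.

\subsection{Proof of Theorem~\ref{main2}}

We adapt the argument of Section~\ref{sec:nec}, working with one cube at a time.

\medskip
\noindent\textbf{The tail condition:}\\
The function in \eqref{G} is bounded, so it also belongs to $L^{p_2}_w$. Let $Q\in\cq_\ell$ with $\ell$ admissible, let $\phi_Q$ be as in \eqref{phi}, and put $Y=\int k_Q^pw>0$. As in Lemma~\ref{le:tail}, $J\phi_Q$ belongs to both spaces $L^{p_i}_w$, and
\[
k_Q\lesssim\ell^s|J(\phi_Q^2)|+\one_Q,\qquad\ell^s|J\phi_Q|\lesssim k_Q\lesssim k_Q^{p/p_i}.
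\]
By \eqref{KP}, $Y$ is finite and
\[
Y^{1/p}\lesssim Y^{1/p_1}w(Q)^{1/p_2}+Y^{1/p_2}w(Q)^{1/p_1}+w(Q)^{1/p}.
\]
Hence $Y\lesssim w(Q)$, which is \eqref{tail}. In particular, $w(Q)>0$ and $w$ is doubling at admissible scales.

We need a slight improvement of the resulting doubling bound. Let $M=2^j$, and let $Q'=Q_0\subset Q_1\subset\dots\subset Q_j=Q$ with $Q_i\in\cq_{2^i\ell/M}$. By \eqref{tail} for $Q'$ and then for each $Q_i$,
\[
w(Q')\gtrsim\sum_{i=0}^j2^{-i(n+s)p}w(Q_i)\gtrsim(j+1)M^{-(n+s)p}w(Q).
\]
The assumption $s\le np_2/p_1$ is equivalent to $(n+s)p\le np_2$. Therefore
\begin{equation}\label{log}
\Big(\frac{w(Q)}{w(Q')}\Big)^{1/p_2}\lesssim\frac{M^n}{(\log M)^{1/p_2}}.
\end{equation}

\medskip
\noindent\textbf{The Muckenhoupt condition:}\\
For $\eta>0$ and $0\le F\in C_c(\rn)$, put
\[
[F]_Q=\Big(\frac1{w(Q)}\int_{3Q}F^{p_2}w\Big)^{1/p_2}+\eta\n{F}{L^\infty}.
\]
Let $N$ be the least constant such that $\lan F_Q\le N[F]_Q$ for all such $F$ and all $Q\in\cq_\ell$ with $R\la\ell\le1$. Then $N\le1/\eta$. We will bound $N$ independently of $\eta$. By uniform approximation, it suffices to estimate $\lan F_Q$ for smooth $F$.

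Apply Lemma~\ref{le:main}. We have $\lan F_{Q'}\le N(w(Q)/w(Q'))^{1/p_2}[F]_Q$. By \eqref{log}, we can fix $M$, independently of $R$ and $\eta$, so that \eqref{dich} becomes
\begin{equation}\label{half}
\lan F_Q\le\tfrac12N[F]_Q+b_Q.
\end{equation}

Let $f=J^{-1}\Theta_Q$. Since $|\Theta_Q|\le F\one_{3Q}$, H\"older's inequality gives $\n{Jf}{L^{p_i}_w}\lesssim w(Q)^{1/p_i}[F]_Q$. Next, apply the definition of $N$ to $|\Theta_Q|$ on each cube of $\cq_{2^{-j}\ell}$ contained in $3Q$, and sum. We obtain
\[
\big\|E_{2^{-j}\ell}|\Theta_Q|\big\|_{L^{p_2}_w}\lesssim Nw(Q)^{1/p_2}[F]_Q\qquad(j\ge0).
\]
By \eqref{near}, \eqref{ME}, doubling and H\"older's inequality, the $L^{p_i}_w$ norm of $f$ over $B(x_Q,4n\ell)$ is at most $C\ell^sNw(Q)^{1/p_i}[F]_Q$.

Outside this ball, \eqref{far} with $c=p/p_1$ gives $|f|\lesssim\ell^sb_Qk_Q^{p/p_i}$. Using \eqref{tail} and $b_Q\le M^nN[F]_Q$, we conclude that
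\[
\n{f}{L^{p_i}_w}\lesssim_M\ell^sNw(Q)^{1/p_i}[F]_Q\qquad(i=1,2).
\]
When $\la=0$, Lemma~\ref{le:approx} is applicable by \eqref{tail}. Thus \eqref{KP} gives
\begin{equation}\label{useKP2}
\ell^{-s}\n{J(f^2)}{L^p_w}\lesssim_MNw(Q)^{1/p}[F]_Q^2.
\end{equation}

On $P=Q+R\ell e_1$, \eqref{far} gives $\ell^{-s}\cn_\ell f\lesssim R^{s-n-L}b_Q$. Fix $R$ so large that this term can be absorbed in \eqref{detect}. Then $b_Q^2\lesssim\ell^{-s}|J(f^2)|$ on $P$. Since $w(P)\sim w(Q)$, \eqref{useKP2} implies $b_Q\lesssim N^{1/2}[F]_Q$. By \eqref{half}, $N\le\frac12N+CN^{1/2}$, and so $N\lesssim1$.

Letting $\eta\to0$, we obtain
\[
\lan F_Q^{p_2}\,w(Q)\lesssim\int F^{p_2}w.
\]
By approximation, this holds for every bounded measurable $F\ge0$ supported in $Q$, which is equivalent to the $A_{p_2}$ condition on $Q$. Every cube of admissible side is covered by a bounded number of the grid cubes just treated, of comparable side and comparable $w$-measure. This proves Theorem~\ref{main2}.

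\subsection{Proof of Theorem~\ref{main1}}

If \eqref{KP} holds, then (i) follows from Theorem~\ref{main2}, and (ii) is the conclusion \eqref{T2} of Lemma~\ref{le:tail}. Conversely, (i) and H\"older's inequality give $\n{E_\ell F}{L^q_w}\lesssim\n{F}{L^q_w}$. Combining this with (ii) yields \eqref{star}, and \eqref{KP} follows from Theorem~\ref{main3}(b).

If $q\le2$, then $(\sum c_Qk_Q)^p\le\sum c_Q^pk_Q^p$, so (ii) is equivalent to \eqref{tail}.

Finally, let $p>1$ and $\la=0$, and assume (i). Let $\beta_j$ be the supremum over $\ell$ of the $L^p_w$ operator norm of $E_{2^j\ell}$ on $\ell$-step functions. Clearly $\beta_{i+j}\le\beta_i\beta_j$. By H\"older's inequality and its converse, $\beta_j^p$ is the supremum of the left-hand side of \eqref{index}. For an $\ell$-step function $a$,
\[
\sum_{i\ge0}2^{-is}E_{2^i\ell}a\lesssim\ka_\ell*a\lesssim\sum_{i\ge0}2^{-is}(E_{2^i\ell}a)^{[2^i\ell]}.
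\]
As $w$ is doubling, the second inequality shows that \eqref{index} implies (ii). If (ii) holds, the first inequality gives $\beta_j\lesssim2^{js}$, and hence also
\[
(j+1)\n{2^{-js}E_{2^j\ell}a}{L^p_w}^p\lesssim\sum_{i=0}^j\n{2^{-is}E_{2^i\ell}a}{L^p_w}^p\lesssim\n{\ka_\ell*a}{L^p_w}^p\lesssim\n{a}{L^p_w}^p.
\]
Thus $\beta_j<2^{js}$ for some $j\ge1$, and submultiplicativity gives \eqref{index}.

\subsection{Proof of the Sharpness of the Range of $s$}

We prove Proposition~\ref{sharp} by checking the hypotheses of Proposition~\ref{core}. Let $X=L^q_{|x|^a}$, with $q=2$ in case (a) and $q=1$ in case (b). The space $L^\infty$ satisfies \eqref{A}, and \eqref{H3} is trivial for $\la=0$. By dilation, we may take $\ell=1$.

For $Q\in\cq_1$, we have $\int k_Q|x|^a\lesssim\lan{x_Q}^a\sim\int_Q|x|^a$, because $0<a<s$. Hence convolution with $\ka_1$ is bounded on $1$-step functions in $L^1_{|x|^a}$. In both cases, this gives \eqref{T} by H\"older's inequality, and it gives \eqref{H1}, using \eqref{CS} in case (a).

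It remains to prove \eqref{H2}. Let $B$ be the unit ball. By H\"older's inequality and the conditions on $a$,
\begin{equation}\label{hardy}
\int\min\{1,|y|\}\,|F(y)|\,dy\lesssim\n{F}{X}.
\end{equation}
Let $L'=n+L-s$, so that $L'>n+a$. Suppose that $H$ is smooth, with each derivative $O(\lan x^{-L'})$, and that $F$ is integrable. Subtracting the value of the kernel at $y=0$ in the integral over $B$, we find
\[
\cn_1^*(H*F)(x)\lesssim\lan x^{-L'}\Big(\Big|\int_BF\Big|+\int_B|y||F(y)|\,dy\Big)+\int_{B^c}\lan{x-y}^{-L'}|F(y)|\,dy.
\]
By \eqref{hardy}, Minkowski's inequality and $\lan x\lesssim\lan{x-y}\lan y$, it follows that
\begin{equation}\label{last}
\n{\cn_1^*(H*F)}{X}\lesssim\Big|\int_BF\Big|+\n{F}{X}.
\end{equation}

Take $F=D^sf$ and $H=D^{-s}\Psi$, as is allowed by Lemma~\ref{le:inv}. Since $\int D^sf=0$, \eqref{hardy} gives $|\int_BF|=|\int_{B^c}F|\lesssim\n{F}{X}$. This proves the first estimate in \eqref{H2}.

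For the second, take $F=f$ and $H=\varphi$ in \eqref{last}. We must bound $\int_Bf$. Choose $\Theta\in C_c^\infty(B)$ with $\Theta(0)=1$ and vanishing moments of order less than $L$. The function $u=D^{-s}\Theta$ is bounded and Lipschitz, and
\[
\int_Bf=\int(\one_B-\Theta)f+\int\big(u-u(0)\big)D^sf.
\]
Both $\one_B-\Theta$ and $u-u(0)$ are $O(\min\{1,|y|\})$. Thus \eqref{hardy} gives $|\int_Bf|\lesssim\n{f}{X}+\n{D^sf}{X}$. This proves \eqref{H2}, and with it Proposition~\ref{sharp}.

\end{document}
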